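\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vcd}{vcd}

\begin{document}

\title[The Euler characteristic of $\Out(G_1\ast\cdots\ast G_k\ast F_r)$]
{The Euler characteristic of the outer automorphism group of an
arbitrary free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove and solve a recursion for a weighted count of labelled graphs,
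and use it to compute the Euler characteristic of
$\Out(G_1\ast\cdots\ast G_k\ast F_r)$ for all $k$ and $r$. Formulas were
known for $k=0$ and for $r=0$. When the $G_i$ are finite we find the
asymptotics in $r$. If $k\ge2$, the sign is eventually opposite to the
one suggested by the virtual cohomological dimension and, with one
possible exception, the $\ell^2$-homology occupies more than one degree.
The same holds for mapping class groups of the corresponding connected
sums of $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=G_1\ast\cdots\ast G_k\ast F_r$ be a finitely generated group,
written so that each $G_i$ is non-trivial, freely indecomposable and not
infinite cyclic. The Euler characteristic of $\Out(G)$ is understood at
two extremes. For $k=0$, Smillie and Vogtmann gave a generating function
\cite{SV87}, and Borinsky and Vogtmann proved their conjecture that the
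values are negative \cite{BV20}. For $r=0$, Jensen, McCammond and Meier
obtained a closed formula by summing over hypertrees \cite{JMM07}. We
know of no formula in the mixed case, and this article supplies one. The
polynomials $a_r$ and $\mu_r$ and the finite group $\Omega$ in the
statement are defined below.

\begin{mainthm}\label{thm:A}
Let $k\ge1$ and $k+r\ge2$. If the groups $G_i$ and $\Aut(G_i)$ are of
finite homological type and $\Out(G)$ is virtually torsion-free, then
\[
\chi(\Out(G))=\frac{\mu_r(\chi(G_1),\dots,\chi(G_k))}{|\Omega|}\,
\prod_{i=1}^k\chi(\Aut(G_i)).
\]
If $\chi(G_1)<0$ and every $\chi(G_i)\le1$, this value of $\mu_r$ is
non-zero and has sign $(-1)^k$. For free groups,
$\chi(\Aut(F_r))=a_r(1)$.
\end{mainthm}

The hypotheses hold when the $G_i$ are finite \cite{KV93}. In that case
the size of the Euler characteristic depends, for large $r$, on little
more than the number of free factors.

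\begin{mainthm}\label{thm:B}
Let $G_1,\dots,G_k$ be non-trivial finite groups, with $k\ge1$ and
$k+r\ge2$. Then
\[
\chi(\Out(G))=\frac{\mu_r(|G_1|^{-1},\dots,|G_k|^{-1})}
{|\Omega|\,\prod_i|\Aut(G_i)|}.
\]
This is positive if $k=1$. For fixed $G_1,\dots,G_k$ and $r\to\infty$,
\[
\chi(\Out(G))\sim\frac{(-1)^{k-1}}{|\Omega|}
\prod_{i=1}^k\frac{|Z(G_i)|}{|\Out(G_i)|}\cdot
\frac{\Gamma(r+k-\frac32)}{\sqrt{2\pi}\,\log^2 r}.
\]
\end{mainthm}

\begin{defn}[The polynomials]\label{def:polys}
Set
\[
a_0(u)=1,\qquad a_r(u)=\int_0^u s\,a_{r-1}(s-1)\,ds,\qquad
A(u)=\sum_{r\ge0}a_r(u)z^r .
\]
Write $\Pi_k$ for the set of partitions of $[k]=\{1,\dots,k\}$, and put
$s_B=\sum_{i\in B}u_i$ for $B\subset[k]$. Let $m_r(u_1,\dots,u_k)$ be
the coefficient of $z^{r+k-1}$ in the formal series
\[
\sum_{\pi\in\Pi_k}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}A(s_B).
\]
We will see that $m_r$ is divisible by $u_1\cdots u_k$ when $k+r\ge2$,
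and $\mu_r$ denotes the quotient. Finally, $\Omega$ is the group of
permutations of $[k]$ that preserve the isomorphism types of the $G_i$.
\end{defn}

For free groups, and for free products of finite groups, the sign of
$\chi(\Out(G))$ is $(-1)^{\vcd}$. Gaboriau and No\^us asked whether the
$\ell^2$-homology of $\Out(F_r)$ lies entirely in the top degree, which
would explain this sign \cite{GN21}. Gaboriau, Guerch and Horbez asked
the same for $\Out(\Z_2\ast\cdots\ast\Z_2)$ \cite{GGH}. Those questions
concern the two extremes. For the groups in between, the answer is
negative.

\begin{mainthm}\label{thm:C}
Let $G_1,\dots,G_k$ be non-trivial finite groups, where $k\ge2$ and the
list is not $\Z_2,\Z_2$. Put $d=2r+k-2$. For every $r\ge1$ we have
$\vcd(\Out(G))=d$ and $b^{(2)}_d(\Out(G))>0$. For all sufficiently large
$r$ we also have $b^{(2)}_j(\Out(G))>0$ for some $j<d$ with $d-j$ odd.
\end{mainthm}

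The method comes from \cite{JMM07}. There the simplices of a
contractible complex are grouped according to the vertex that controls
their stabilizer, which makes the Euler characteristic a polynomial in
the $\chi(G_i)$. That polynomial is evaluated by choosing a root and
removing what meets it, and the outcome depends only on the sum of the
variables. We carry out the same steps on graphs with cycles. The new
ingredient is a differential recursion (Theorem~\ref{thm:root}), similar
in spirit to Tutte's root-edge recursions for maps \cite{Tu68}. The
Euler characteristic is no longer a function of the sum of the
variables, but its ``disconnected'' version is
(Theorem~\ref{thm:partition}).

Section~\ref{sec:poly} treats the polynomials $a_r$, and
Section~\ref{sec:graphs} contains the two combinatorial identities.
Section~\ref{sec:euler} recalls what we need about Euler characteristics
and outer spaces. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
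Section~\ref{sec:main}, and Theorem~\ref{thm:C} in
Section~\ref{sec:betti}, where we also treat $3$-manifolds. A reader who
wants to see first why the graph sums arise can begin with
Definition~\ref{def:graphs} and go directly to Lemma~\ref{lem:euler}.

\section{Polynomials and Integrals}\label{sec:poly}

In this section we establish the properties of the $a_r$ that determine
signs and growth. The first few are
\[
a_1=\frac{u^2}{2},\qquad a_2=\frac{u^2(3u^2-8u+6)}{24},\qquad
a_3=\frac{u^2\left((u-2)^4+1\right)}{48}.
\]
It is convenient to write $b_r(x)=a_r(-x)$, so that
$b_r'(x)=x\,b_{r-1}(x+1)$.

\begin{rem}
The Abel polynomials $x(x+r)^{r-1}$ used in \cite{JMM07}, divided by
$r!$, satisfy the same recursion as the $b_r$ without the factor $x$.
\end{rem}

\begin{lem}[Positivity]\label{lem:positive}
For $r\ge1$ the polynomial $a_r$ vanishes at $0$, is strictly decreasing
on $(-\infty,0]$, and is strictly increasing on $[0,\infty)$.
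\end{lem}

\begin{proof}
We have $a_r'(u)=u\,a_{r-1}(u-1)$. By induction the second factor is
positive, except possibly at $u=1$.
\end{proof}

\begin{lem}[Steepness]\label{lem:steep}
If $0<x<y$, then
\[
\frac{b_r(x)}{b_r(y)}\le\prod_{j=0}^{r-1}\frac{x+j}{y+j}.
\]
In particular, this ratio tends to $0$ as $r\to\infty$.
\end{lem}

\begin{proof}
Let $L_r(x)=\sum_{j=0}^{r-1}(x+j)^{-1}$. It suffices to show that
$b_r'\ge L_rb_r$ on $(0,\infty)$, which is clear for $r=0$. For $r\ge1$
put $g(s)=b_r'(s)=s\,b_{r-1}(s+1)$. For $0<s\le x$, induction gives
\[
\frac{g'(s)}{g(s)}\ge\frac1s+L_{r-1}(s+1)=L_r(s)\ge L_r(x).
\]
Multiply by $g(s)$ and integrate from $0$ to $x$. Since $g(0)=b_r(0)=0$,
the result is $b_r'(x)\ge L_r(x)b_r(x)$.
\end{proof}

\begin{cor}\label{cor:flat}
If $0<u\le1$, then $a_r(u)/a_r(1)\to1$ as $r\to\infty$.
\end{cor}

\begin{proof}
Assume $u<1$. Because $b_{r-1}$ is non-decreasing on $[0,\infty)$,
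\begin{align*}
0\le a_r(1)-a_r(u)&=\int_u^1s\,b_{r-1}(1-s)\,ds\le b_{r-1}(1-u),\\
a_r(1)&\ge\int_0^{u/2}s\,b_{r-1}(1-s)\,ds\ge\frac{u^2}{8}\,b_{r-1}(1-u/2).
\end{align*}
Divide the first line by the second and apply Lemma~\ref{lem:steep}.
\end{proof}

\section{Graphs and Partitions}\label{sec:graphs}

We now introduce the sum that will turn out to be an Euler
characteristic. The first subsection gives a recursion for it, and the
second solves the recursion. One elementary identity is used several
times. If $\Surj(i,p)$ is the number of surjections from $[i]$ to $[p]$,
then setting $x=-1$ in $\sum_p\Surj(i,p)\binom xp=x^i$ gives
\begin{equation}\label{eq:surj}
\sum_{p\ge0}(-1)^p\Surj(i,p)=(-1)^i .
\end{equation}

\subsection{Graph Identities}

\begin{defn}[Labelled graphs and their forests]\label{def:graphs}
Let $r\ge0$ and $k\ge1$. An \emph{$(r,k)$-graph} is a finite connected
graph $X$ with first Betti number $r$, in which $k$ distinct vertices
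carry the labels $1,\dots,k$ and every unlabelled vertex has valence at
least $3$. Loops and multiple edges are allowed. Isomorphisms preserve
labels and act on half-edges, so reversing a loop is a non-trivial
automorphism.

A \emph{forest} in $X$ is a set $\Phi$ of edges, possibly empty, that
contains no cycle and no path between distinct labelled vertices.
Equivalently, $\Phi$ contains no cycle in the graph $\overline X$
obtained by identifying all the labelled vertices. Put
\[
\tau(X)=\sum_\Phi(-1)^{|\Phi|},\qquad
w_r(u_1,\dots,u_k)=\sum_X\frac{\tau(X)}{|\Aut(X)|}
\prod_{i=1}^ku_i^{\val(i)},
\]
where $\Phi$ runs over the forests in $X$, and $X$ over the isomorphism
classes of $(r,k)$-graphs. We set $w_{-1}=0$.
\end{defn}

The invariant $\tau$ is a labelled form of the one in \cite{SV87}. The
only $(0,1)$-graph is a point, so $w_0(u_1)=1$. If $k+r\ge2$, every
labelled vertex has positive valence, and so $w_r$ is divisible by
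$u_1\cdots u_k$. In this case a graph with $t$ unlabelled vertices has
$t+k+r-1$ edges and at least $3t+k$ half-edges. Hence
\begin{equation}\label{eq:dim}
|\Phi|\le t\le 2r+k-2
\end{equation}
for each of its forests. In particular $w_r$ is a finite sum. It is
symmetric in its variables.

\begin{thm}[A root identity]\label{thm:root}
For all $r\ge0$ and $k\ge1$,
\begin{multline*}
\frac{\partial w_r}{\partial u_1}(u_1,\dots,u_k)
=u_1\,w_{r-1}(u_1-1,u_2,\dots,u_k)\\
+\sum_{j=2}^ku_j\,w_r(u_1+u_j-1,u_2,\dots,\widehat{u_j},\dots,u_k).
\end{multline*}
\end{thm}

\begin{proof}
Regard vertex $1$ as the root. The polynomial
$u_1\,\partial w_r/\partial u_1$ is a sum over isomorphism classes of
triples $(X,\Phi,h)$, where $h$ is a half-edge at the root. Each triple
has weight $(-1)^{|\Phi|}\prod u_i^{\val(i)}$ divided by the order of
its automorphism group. Let $e$ be the edge containing $h$, and let $v$
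be the other endpoint of $e$.

If $e\notin\Phi$ and $\Phi\cup\{e\}$ is a forest, then the triples with
forests $\Phi$ and $\Phi\cup\{e\}$ have opposite weights. Cancel all
such pairs. In a surviving triple, $e\notin\Phi$ and $v$ is joined to a
labelled vertex $j$ by a path $P\subset\Phi$. The vertex $j$ and the
path $P$ are unique. We allow $j=1$, and we allow the length $p$ of $P$
to be $0$. Thus $\Sigma=e\cup P$ is an arc from $1$ to $j$ if $j\ne1$,
and a cycle through the root if $j=1$. In both cases $\Sigma$ has $p$
unlabelled vertices, and $h$ puts them in order.

Collapse $\Sigma$ to a single vertex labelled $1$, discarding the label
$j$ if $j\ne1$. The result $X'$ is an $(r,k-1)$-graph if $j\ne1$ and an
$(r-1,k)$-graph if $j=1$. The graph $\overline{X'}$ is obtained from
$\overline X$ by contracting $P$ and deleting the loop $e$. Therefore a
set $\Phi'$ of edges of $X'$ is a forest exactly when $\Phi'\cup P$ is a
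forest in $X$.

It follows that, for fixed $j$, a surviving triple is equivalent to the
following data: a graph $X'$, a forest $\Phi'$ in it, an integer
$p\ge0$, and a distribution of the half-edges at the root of $X'$ among
the vertices of $\Sigma$ in which each of the $p$ unlabelled vertices
receives at least one. An isomorphism of triples preserves $h$ and hence
the ordering along $\Sigma$, so this equivalence respects isomorphisms
and automorphism groups.

Fix $(X',\Phi')$, let $n$ be the valence of its root, and sum over the
remaining data. The two ends of $\Sigma$ contribute $u_1u_j$. A
half-edge sent to a labelled vertex contributes the variable of that
vertex. If a given set of $i$ half-edges is sent to the unlabelled
vertices, its total contribution, including the sign $(-1)^p$ of $P$, is
$(-1)^i$ by \eqref{eq:surj}. By the binomial theorem the sum is
\[
u_1u_j(u_1+u_j-1)^n\quad\text{if }j\ne1,\qquad
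u_1^2(u_1-1)^n\quad\text{if }j=1.
\]
The other labelled vertices keep their valences. Summing over
$(X',\Phi')$ and $j$, and dividing by $u_1$, gives the identity.
\end{proof}

When $k+r\ge2$ the polynomial $w_r$ vanishes at $u_1=0$, so the root
identity determines it by induction on $k+r$. For $k=1$ it says that
$w_r(u)=a_r(u)$.

\begin{exmp}[No cycles, and one cycle]\label{ex:small}
For $r=0$ we recover the polynomial of \cite{JMM07},
\[
w_0(u_1,\dots,u_k)=u_1\cdots u_k\,c^{k-2},\qquad c=s_{[k]}-(k-1).
\]
Indeed, by induction the right side of the root identity is
$u_2\cdots u_k\,c^{k-3}(c+(k-2)u_1)$, and this is the derivative of the
stated expression. For $r=1$ and $k=2$ the right side is
$u_1(u_1-1)u_2+\frac12u_2(u_1+u_2-1)^2$, which integrates to
\[
w_1(u_1,u_2)=\tfrac12u_1u_2\left(u_1^2+u_1u_2+u_2^2-2u_1-2u_2+1\right).
\]
The last factor is not a function of $u_1+u_2$.
\end{exmp}

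\begin{cor}[Signs]\label{cor:signs}
Let $k+r\ge2$. The polynomial $(-1)^kw_r/(u_1\cdots u_k)$ is positive
wherever $u_1<0$ and $u_2,\dots,u_k\le1$.
\end{cor}

\begin{proof}
Substitute $u_1=-y$ and $u_j=1-x_j$ for $j\ge2$, and let $f_r(y;x)$ be
the polynomial $(-1)^{k-1}w_r/(u_2\cdots u_k)$. The root identity
becomes
\[
\frac{\partial f_r}{\partial y}(y;x)=y\,f_{r-1}(y+1;x)
+\sum_{j=2}^kf_r(y+x_j;x_2,\dots,\widehat{x_j},\dots,x_k).
\]
We have $f_0=1$ when $k=1$, and $f_r(0;x)=0$ when $k+r\ge2$. By
induction on $k+r$, $f_r$ is positive for $y>0$ and $x_j\ge0$. The
polynomial in the statement is $f_r/y$.
\end{proof}

\subsection{Partition Identities}

For a non-empty set $B\subset[k]$ define
\[
K_B=\sum_{r\ge0}w_r(u_i:i\in B)\,z^{r+|B|-1}.
\]
Summing products of these series over all partitions produces a function
of $s_{[k]}$ alone, as happens for the planted hyperforests of
\cite{JMM07}.

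\begin{thm}[A partition identity]\label{thm:partition}
For every $k\ge1$,
\[
\sum_{\pi\in\Pi_k}\prod_{B\in\pi}K_B=A(u_1+\cdots+u_k).
\]
\end{thm}

\begin{proof}
Call the left side $S_k(u_1,\dots,u_k)$, and write $s=s_{[k]}$. We have
seen that $S_1=A(u_1)$, so let $k\ge2$ and argue by induction. Apply the
root identity to the factor whose block contains $1$. Partitions of
$[k]$ in which $j$ lies in the block of $1$ correspond to partitions of
$[k]\setminus\{j\}$. Hence
\begin{align*}
\frac{\partial S_k}{\partial u_1}
&=zu_1S_k(u_1-1,u_2,\dots,u_k)
+z\sum_{j=2}^ku_jS_{k-1}(u_1+u_j-1,u_2,\dots,\widehat{u_j},\dots,u_k)\\
&=zu_1S_k(u_1-1,u_2,\dots,u_k)+z(s-u_1)A(s-1).
\end{align*}
On the other hand $A'(s)=zsA(s-1)$. So the difference $D=S_k-A(s)$
satisfies
\[
\frac{\partial D}{\partial u_1}=zu_1D(u_1-1,u_2,\dots,u_k).
\]
At $u_1=0$ we have $K_{\{1\}}=1$, and $K_B=0$ for every larger block
containing $1$. Thus $S_k$ reduces to $S_{k-1}(u_2,\dots,u_k)$, and $D$
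vanishes at $u_1=0$. If $D$ were non-zero, its lowest non-zero
coefficient in $z$ would be independent of $u_1$ and would vanish at
$u_1=0$, which is impossible.
\end{proof}

\begin{cor}\label{cor:closed}
The graph sum $w_r$ equals the polynomial $m_r$ of
Definition~\ref{def:polys}.
\end{cor}

\begin{proof}
Applying the theorem to each block of a partition $\pi$ gives
\[
\prod_{B\in\pi}A(s_B)=\sum_{\rho\le\pi}\prod_{C\in\rho}K_C ,
\]
where $\rho$ runs over the refinements of $\pi$. The M\"obius function
of $\Pi_k$ takes the value $(-1)^{|\pi|-1}(|\pi|-1)!$ between $\pi$ and
the one-block partition. M\"obius inversion therefore identifies
$K_{[k]}$ with the series in Definition~\ref{def:polys}.
\end{proof}

\section{Euler, Guirardel and Levitt}\label{sec:euler}

This section collects the published results that link the graph sums to
groups.

\subsection{Euler characteristics}

We use the rational Euler characteristic of a group of finite
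homological type, as defined in \cite[Chapter~IX]{Br94}. The following
facts are contained in Proposition~IX.7.3 there.

\begin{thm}\label{thm:brown}
Let $\Gamma$ be a virtually torsion-free group.
\begin{enumerate}
\item A subgroup $H$ of finite index is of finite homological type if
and only if $\Gamma$ is, and then $\chi(H)=[\Gamma:H]\,\chi(\Gamma)$.
\item If $N$ is normal in $\Gamma$, and $N$ and $\Gamma/N$ are of finite
homological type, then so is $\Gamma$, and
$\chi(\Gamma)=\chi(N)\chi(\Gamma/N)$.
\item Suppose $\Gamma$ acts on a contractible complex with finitely many
orbits of cells and with stabilizers of finite homological type. Then
$\Gamma$ is of finite homological type and
$\chi(\Gamma)=\sum(-1)^{\dim\sigma}\chi(\Gamma_\sigma)$, summed over
representatives $\sigma$ of the orbits of cells.
\end{enumerate}
\end{thm}

For the asymptotics we need the following part of
\cite[Theorem~A]{BV20}.

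\begin{thm}\label{thm:BV}
As $n\to\infty$,
\[
\chi(\Out(F_n))\sim-\frac{\Gamma(n-\frac32)}{\sqrt{2\pi}\,\log^2n}.
\]
\end{thm}

\subsection{Outer spaces}

Let $G$ be as in the introduction, with $k\ge1$ and $k+r\ge2$. The
automorphisms that preserve the conjugacy class of each $G_i$ form a
subgroup $\Out_0(G)$ of index $|\Omega|$ in $\Out(G)$.

\begin{defn}[The spine]
A \emph{Grushko tree} is a minimal simplicial $G$-tree, taken up to
equivariant isomorphism, such that edge stabilizers are trivial, the
non-trivial vertex stabilizers are exactly the conjugates of the $G_i$,
and vertices with trivial stabilizer have valence at least $3$. Its
quotient is an $(r,k)$-graph, in which the label $i$ marks the image of
the vertex fixed by $G_i$. Grushko trees are partially ordered by
collapse. The \emph{spine} is the geometric realization of this poset.
\end{defn}

The next theorem is due to Guirardel and Levitt
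\cite[\S\S4--5]{GL07}. The description of the stabilizers rests on
\cite{Le05}.

\begin{thm}\label{thm:GL}
The spine is contractible. The $\Out_0(G)$-orbits of Grushko trees
correspond to the isomorphism classes of $(r,k)$-graphs. If $T$ has
quotient $X$, then the trees strictly below $T$ correspond to the
non-empty forests in $X$, and the stabilizer of $T$ in $\Out_0(G)$ is an
extension
\[
1\to\prod_{i=1}^k\left(G_i^{\val(i)-1}\rtimes\Aut(G_i)\right)
\to\Stab(T)\to\Aut(X)\to1 .
\]
\end{thm}

There is a similar contractible complex for $\Aut(F_r)$, built from
basepointed marked graphs without separating edges \cite{HV98}. The
orbits of its vertices correspond to the $(r,1)$-graphs without
separating edges, the vertices below a given one correspond to non-empty
forests, and the vertex stabilizers are the groups $\Aut(X)$.

\section{Proofs and Computations}\label{sec:main}

We begin by writing the Euler characteristic as a graph sum. The
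regrouping of simplices in the proof is that of \cite{JMM07}.

\begin{lem}\label{lem:euler}
Under the hypotheses of Theorem~\ref{thm:A}, the group $\Out_0(G)$ is of
finite homological type, and
\[
\chi(\Out_0(G))=\prod_{i=1}^k\chi(\Aut(G_i))\cdot
\sum_X\frac{\tau(X)}{|\Aut(X)|}\prod_{i=1}^k\chi(G_i)^{\val(i)-1},
\]
where $X$ runs over the isomorphism classes of $(r,k)$-graphs.
\end{lem}

\begin{proof}
Let $T$ be a Grushko tree with quotient $X$. By
Theorems~\ref{thm:brown} and~\ref{thm:GL}, $\Stab(T)$ is of finite
homological type and
\[
\chi(\Stab(T))=\frac1{|\Aut(X)|}\prod_{i=1}^k
\chi(G_i)^{\val(i)-1}\chi(\Aut(G_i)).
\]
A $p$-simplex of the spine with largest vertex $T$ is a chain of forests
$\emptyset=\Phi_0\subsetneq\Phi_1\subsetneq\cdots\subsetneq\Phi_p$ in
$X$. Its stabilizer has finite index in $\Stab(T)$, and the index is the
size of the $\Stab(T)$-orbit of the chain. In
Theorem~\ref{thm:brown}(3), the orbits of simplices whose largest vertex
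lies in the orbit of $T$ therefore contribute
\[
\chi(\Stab(T))\sum_{\text{all chains in }X}(-1)^p .
\]
There are $\Surj(|\Phi|,p)$ chains of length $p$ that end at a given
forest $\Phi$. By \eqref{eq:surj} the last sum is $\tau(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The sum in Lemma~\ref{lem:euler} is the polynomial
$w_r/(u_1\cdots u_k)$ evaluated at $u_i=\chi(G_i)$. By
Corollary~\ref{cor:closed} this polynomial is $\mu_r$. Dividing by the
index $|\Omega|$ gives the formula, and Corollary~\ref{cor:signs} gives
the sign.

For $\Aut(F_r)$, the same regrouping expresses the Euler characteristic
as the sum of $\tau(X)/|\Aut(X)|$ over the $(r,1)$-graphs without
separating edges. If an $(r,1)$-graph has a separating edge, then adding
or removing that edge pairs off its forests, so $\tau(X)=0$. The sum is
therefore $w_r(1)=a_r(1)$.
\end{proof}

\begin{exmp}[Free groups]
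The recursion gives
$a_r(1)=\frac12,\frac1{24},\frac1{24},\frac{161}{1920}$ for
$r=1,2,3,4$. Since $\chi(\Aut(F_r))=(1-r)\chi(\Out(F_r))$ for $r\ge2$,
these yield the known values $-\frac1{24}$, $-\frac1{48}$ and
$-\frac{161}{5760}$ of $\chi(\Out(F_r))$. Lemma~\ref{lem:positive} now
gives an elementary proof of the theorem of Borinsky and Vogtmann that
$\chi(\Out(F_r))<0$ for every $r\ge2$.
\end{exmp}

For the asymptotics write $\alpha_n=a_n(1)=\chi(\Aut(F_n))$. By
Theorem~\ref{thm:BV},
\begin{equation}\label{eq:alpha}
\alpha_n\sim\frac{\Gamma(n-\frac12)}{\sqrt{2\pi}\,\log^2n}.
\end{equation}

\begin{lem}\label{lem:products}
For fixed positive numbers $v_1,\dots,v_p$, the coefficient of $z^n$ in
$A(v_1)\cdots A(v_p)$ is asymptotic to $p\,\alpha_n$.
\end{lem}

\begin{proof}
By \eqref{eq:alpha} and the positivity of the $\alpha_n$, the ratio of
$\alpha_n$ to $n!/(n^{3/2}\log^2(n+1))$ lies between two positive
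constants for all $n\ge1$. Hence
$\alpha_i\alpha_{n-i}\le C\binom ni^{-1}\alpha_n$ for $1\le i\le n-1$,
with $C$ independent of $i$ and $n$. It follows that
\begin{equation}\label{eq:conv}
\sum_{i=1}^{n-1}\alpha_i\alpha_{n-i}=O(\alpha_n/n).
\end{equation}
In particular $\alpha_{n-1}=o(\alpha_n)$.

We claim that $a_n(v)\sim\alpha_n$ for every $v>0$. For $v\le1$ this is
Corollary~\ref{cor:flat}. For $v>1$, Lemma~\ref{lem:positive} gives
\[
0\le a_n(v)-\alpha_n=\int_1^vs\,a_{n-1}(s-1)\,ds\le v^2a_{n-1}(v-1).
\]
By induction on $\lceil v\rceil$ the right side is $O(\alpha_{n-1})$,
and the claim follows.

Finally, suppose two series have constant term $1$ and have $n$th
coefficients asymptotic to $c\,\alpha_n$ and $c'\alpha_n$, where
$c,c'>0$. By \eqref{eq:conv}, the $n$th coefficient of their product is
asymptotic to $(c+c')\alpha_n$. Induction on $p$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
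The exact formula is Theorem~\ref{thm:A} with $u_i=|G_i|^{-1}$. If
$k=1$, then $\mu_r(u_1)=a_r(u_1)/u_1$, which is positive by
Lemma~\ref{lem:positive}.

Every $s_B$ in Definition~\ref{def:polys} is positive, so
Lemma~\ref{lem:products} applies to each partition. With
\eqref{eq:surj} we get
\[
\lim_{r\to\infty}\frac{m_r(u_1,\dots,u_k)}{\alpha_{r+k-1}}
=\sum_{\pi\in\Pi_k}(-1)^{|\pi|-1}|\pi|!
=-\sum_p(-1)^p\Surj(k,p)=(-1)^{k-1}.
\]
Now use \eqref{eq:alpha}, together with $\mu_r=m_r\prod_i|G_i|$ and
$|G_i|/|\Aut(G_i)|=|Z(G_i)|/|\Out(G_i)|$.
\end{proof}

\begin{rem}
For $r=0$ and finite factors, Example~\ref{ex:small} gives
\[
\chi(\Out(G))=\frac{\chi(G)^{k-2}}{|\Omega|\prod_i|\Aut(G_i)|}.
\]
For abelian factors this is the formula of \cite{JMM07}. The arXiv
version of that paper has $|\Out(G_i)|$ in place of $|\Aut(G_i)|$. The
example $\Out(S_3\ast\Z_2)\cong S_3$ shows that the latter is needed in
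general.
\end{rem}

\begin{exmp}[Two finite factors and one cyclic factor]\label{ex:cyclic}
By Example~\ref{ex:small}, all three signs occur:
\begin{align*}
\chi(\Out(\Z_2\ast\Z_3\ast\Z))&=-\tfrac5{144},\\
\chi(\Out(\Z_3\ast\Z_3\ast\Z))&=0,\\
\chi(\Out(\Z_4\ast\Z_4\ast\Z))&=\tfrac3{256}.
\end{align*}
\end{exmp}

\begin{exmp}[A surface factor]
Let $G_1$ be the fundamental group of a closed orientable surface of
genus $g\ge2$, and let $r\ge1$. Then $G_1\ast F_r$ is torsion-free and
hyperbolic, so its outer automorphism group is virtually torsion-free
\cite{GL07}. Harer and Zagier showed that
$\chi(\Aut(G_1))=\frac12\zeta(1-2g)$ \cite{HZ86}. Thus
\[
\chi(\Out(G_1\ast F_r))=\frac{a_r(2-2g)\,\zeta(1-2g)}{4-4g},
\]
which is never zero.
\end{exmp}

\section{Betti numbers and connected sums}\label{sec:betti}

Throughout this section the $G_i$ are finite. A torsion-free subgroup of
finite index in $\Out(G)$ then acts freely and cocompactly on the spine.
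By \eqref{eq:dim} the spine has dimension at most $d=2r+k-2$, and so
\begin{equation}\label{eq:l2}
\chi(\Out(G))=\sum_{j=0}^d(-1)^jb^{(2)}_j(\Out(G));
\end{equation}
see \cite{Lu02}. To control the top term we use two results from
\cite{GN21}.

\begin{thm}\label{thm:GN}
\hfill
\begin{enumerate}
\item If a countable group $\Gamma$ has virtual geometric dimension at
most $d$, and some subgroup $\Lambda$ has $b^{(2)}_d(\Lambda)>0$, then
$b^{(2)}_d(\Gamma)>0$.
\item If $\Lambda$ has a subnormal series of length $d$ whose factors
are finitely generated non-abelian free groups, then
$b^{(2)}_d(\Lambda)>0$.
\end{enumerate}
\end{thm}

The subgroups in the next proof are of the kind used in \cite{GN21} for
$\Out(F_r)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If some factor has order at least $3$, assume it is $G_1$ and put $q=2$.
Otherwise $k\ge3$, and we put $q=3$. The group
$H=G_1\ast\cdots\ast G_q$ has negative Euler characteristic. So the
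kernel $H_0$ of the map $H\to G_1\times\cdots\times G_q$ is a finitely
generated non-abelian free group. It is characteristic in $H$.

Let $t_1,\dots,t_r$ be a basis of $F_r$. Consider the automorphisms of
$G$ that fix $H$ pointwise, multiply each $t_i$ on the left and on the
right by elements of $H_0$, and conjugate each $G_i$ with $i>q$ by an
element of $H_0$. They form a group isomorphic to $H_0^{2r+k-q}$. If
$q=2$, call this group $\Lambda$. If $q=3$, then
$\Out(H)\cong\mathrm{PGL}_2(\Z)$ contains a free group of rank two. Lift
it to a subgroup $U\le\Aut(H)$, extend by the identity on the other free
factors, and put $\Lambda=H_0^{2r+k-3}\rtimes U$.

The subgroup $H$ is its own normalizer in $G$ and has trivial center, so
$\Lambda$ contains no non-trivial inner automorphism. Thus $\Lambda$
embeds in $\Out(G)$. In both cases it has a subnormal series of length
$d$ with finitely generated non-abelian free factors. By
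Theorem~\ref{thm:GN} we have $b^{(2)}_d(\Out(G))>0$, and consequently
$\vcd(\Out(G))=d$.

For large $r$, Theorem~\ref{thm:B} shows that $\chi(\Out(G))$ has sign
$(-1)^{k-1}=-(-1)^d$. By \eqref{eq:l2}, some $b^{(2)}_j$ with $d-j$ odd
is positive.
\end{proof}

Now let $M$ be a connected sum of $r$ copies of $S^1\times S^2$ and $k$
spherical space forms with non-trivial fundamental groups
$G_1,\dots,G_k$. Write $\Mod(M)$ for its group of orientation-preserving
mapping classes. The kernel of $\Mod(M)\to\Out(G)$ is a finite group
generated by sphere twists. The image contains the automorphisms induced
by sliding summands and by sliding, permuting and reversing handles; see
\cite{Mc90} and \cite[\S2]{HW10}. These generate a normal subgroup of
$\Out(G)$ whose quotient is generated by automorphisms and permutations
of the $G_i$, so the image has finite index. The $\ell^2$-Betti numbers
of $\Mod(M)$ are therefore those of $\Out(G)$, multiplied by this index
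and divided by the order of the kernel.

\begin{cor}\label{cor:manifolds}
For $k\ge1$ and $k+r\ge2$, the $\ell^2$-Euler characteristic of
$\Mod(M)$ is a positive multiple of
$\mu_r(|G_1|^{-1},\dots,|G_k|^{-1})$. For fixed spherical summands and
large $r$ it is non-zero with sign $(-1)^{k-1}$. If in addition $k\ge2$
and the summands are not two copies of $\mathbb{RP}^3$, then for large
$r$ the group $\Mod(M)$ has non-zero $\ell^2$-Betti numbers in degrees
of both parities.
\end{cor}

Two degrees can already occur when $r=1$. By Example~\ref{ex:cyclic} and
Theorem~\ref{thm:C}, the mapping class group of
$L(3,1)\,\#\,L(3,1)\,\#\,(S^1\times S^2)$ has $b^{(2)}_1=b^{(2)}_2>0$.
The $\ell^2$-Betti numbers of automorphism groups of graph products of
cyclic groups, a class that contains the groups of
Example~\ref{ex:cyclic}, are also studied in \cite{EF26}.

Our arguments do not identify the degree $j$ in Theorem~\ref{thm:C}, and
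they do not list the values of $r$ at which $\chi(\Out(G))$ vanishes.
For each fixed list of finite factors, Theorem~\ref{thm:B} shows that
there are only finitely many such values.

\end{document}
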